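# Radiation effects on a scalar charge in de Sitter space-time beyond the linear level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the full self-force equation of a scalar point charge in de Sitter space-time, for any charge and any positive field mass, with no expansion in the velocity, the coupling or the tail. We find a critical particle mass in closed form. At or above it, every solution either runs away exponentially or relaxes to a geodesic, and geodesics are the only eternal free motions with bounded acceleration. Below it there are exactly two further types of such motion: a uniformly self-accelerated orbit, and a transition from that orbit to a geodesic. The proof rests on an exact energy balance at the cosmological horizon.

## 1 Introduction

A charge that radiates recoils. In flat space-time the recoil is described by Dirac's third-order equation [1], and a free charge obeying it either moves inertially or runs away. In curved space-time the field also travels inside the light cone, so the equation acquires a tail, which is an integral over the whole past of the particle [2–5]. The flat-space alternative is then no longer evident, because a charge might be driven indefinitely by its own earlier field.

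Fathi, Tanhayi-Ahari, Tanhayi and Tavakoli [6] linearized the scalar self-force and proposed a non-relativistic correction to free fall in de Sitter space-time. Burko, Harte and Poisson [7] showed that a comoving source of a massless, minimally coupled field loses all its mass. Haas and Poisson [8] extended that calculation to other cosmologies and treated slow motion. Akhmedov, Roura and Sadofyev [9] found the field of a geodesic charge for every field mass, and noted that symmetry prevents the field from deflecting it. Loganayagam and Shetye [10] obtained the multipole response of a source in a static patch, and derived radiation reaction from it in a slow-motion expansion. These works prescribe the world line or expand about a geodesic. To my knowledge, the nonlinear motions allowed by the equation with its tail have not been classified.

The present study gives that classification. Let $q$ be the charge, $m_0>0$ the mass parameter of the particle, $M>0$ the effective mass of the field and $H$ the Hubble constant. Put

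$$
m_c=q^2H\Big(1-\frac{M^2}{2H^2}\Big)\Big[\Big(1-\frac{M^2}{3H^2}\Big)\mathcal G+\frac{4}{3\mathcal G}\Big],\qquad 
\mathcal G=\frac{\Gamma(\frac{\Delta_-}{2})\,\Gamma(\frac{\Delta_+}{2})}{\Gamma(\frac{\Delta_-+1}{2})\,\Gamma(\frac{\Delta_++1}{2})},
\tag{1}
$$

where $\Delta_\pm=\frac32\pm\sqrt{\frac94-M^2/H^2}$. We prove three results.

1. Every past history with bounded acceleration has a continuation with bounded acceleration. Every unbounded continuation runs away at the rate $3m_0/q^2$ (Theorem 1).
2. If $m_0\ge m_c$, every bounded continuation relaxes to a geodesic once the external force dies out. For an eternal motion, the work of that force equals the energy radiated through the horizon (Theorem 2).
3. Geodesics are the only eternal free motions with bounded acceleration if and only if $m_0\ge m_c$. The other motions, for $m_0<m_c$, are classified (Theorem 3).

For $M^2\ge2H^2$ one has $m_c\le0$, so the condition holds at every coupling.

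Several ideas are borrowed. Komech, Spohn and Kunze [11] deduced relaxation from finite radiated energy, for a confined extended charge in flat space. Quinn and Wald [12] balanced the work of the self-force against radiation by means of the retarded-minus-advanced field, for world lines in asymptotically flat space-times that are stationary outside a finite interval. Hale and Stokes [13] constructed non-runaway solutions of the Lorentz–Dirac equation by a topological method. The new step is that, in de Sitter space-time, bounded acceleration alone confines a world line to a compact part of a static patch. No confining potential or asymptotic stationarity has to be assumed.

Section 2 states the equation and treats runaways and uniform acceleration. Section 3 derives the energy balance and finds the trajectories. Two calculations are left to the appendix. We set $c=H=1$.

## 2 Self-force

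De Sitter space-time is the hyperboloid $X\cdot X=1$ in five-dimensional Minkowski space, with signature $(-++++)$. A world line $X(\tau)$ has velocity $U=\dot X$ and covariant acceleration $A=\ddot X-X$. Its field obeys $(\Box-M^2)\Phi=-4\pi\rho$. Since the curvature is constant, $M^2$ includes any curvature coupling. Throughout, $q\ne0$, $m_0>0$ and $M>0$.

### 2.1 Green's function and equation of motion

With $Z=X\cdot X'$, the retarded Green's function is (see, e.g., [14])

$$
G_R=\theta(X^0-X'^0)\big[\delta(Z-1)+V(Z)\theta(Z-1)\big],\qquad 
V=\Big(1-\frac{M^2}2\Big)\,{}_2F_1\Big(\Delta_-,\Delta_+;2;\frac{1-Z}2\Big).
\tag{2}
$$

The tail solves $(Z^2-1)V''+4ZV'+M^2V=0$, whose exponents at infinity are $-\Delta_\pm$. Thus, for a fixed $0<\nu<\operatorname{Re}\Delta_-$,

$$
|Z^jV^{(j)}(Z)|\le C_jZ^{-\nu}\qquad(Z\ge1).
\tag{3}
$$

From now on $X=X(\tau)$ and $X'=X(\tau')$. The Ricci term of Quinn's equation [4, 5] vanishes in de Sitter space-time. With an external force $F$ orthogonal to $U$, the equation reads

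$$
\frac{D(mU)}{d\tau}=F+q^2\Big[\tfrac13(\dot A-A^2U)-V(1)U+\int_{-\infty}^\tau V'(Z)(X'-ZX)\,d\tau'\Big],
\tag{4}
$$

$$
m(\tau)=m_0-q^2\int_{-\infty}^\tau V(Z)\,d\tau'.
\tag{5}
$$

The component of (4) along $U$ is the derivative of (5), and $m_0$ is its constant of integration.

Let $e_i$ be a Fermi–Walker frame. Write $\mathbf a$, $\mathbf F$ and $\mathbf N$ for the components of $A$, $F$ and $X'$ in this frame, so that $\dot e_i=a_iU$. The remaining components of (4) are

$$
\frac{q^2}{3}\dot{\mathbf a}=m_0\mathbf a-q^2\mathbf T-\mathbf F,\qquad 
\mathbf T(\tau)=\int_{-\infty}^\tau\big[V(Z)\,\mathbf a(\tau)+V'(Z)\,\mathbf N\big]d\tau'.
\tag{6}
$$

We take $\mathbf F(\tau)$ to be a given smooth bounded function.

A *history* is a $C^1$ world line on $-\infty<\tau\le0$ with bounded acceleration. A *solution* is a $C^1$ continuation of a history that satisfies (6) for $\tau>0$. As in Dirac's problem, the initial acceleration $\mathbf a(0^+)$ is not fixed by the history. A solution is *eternal* if it satisfies (6) for all real $\tau$, and *free* if $\mathbf F=0$.

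### 2.2 Bounds on the tail

Fix $\tau'<\tau$, and put $s=\tau-\tau'$ and $y=Z-1>0$. Then $\dot Z=U\cdot X'>0$, and

$$
X'=ZX-\dot ZU+N_ie_i,\qquad \dot Z^2=y(2+y)+|\mathbf N|^2,\qquad \dot{\mathbf N}=\mathbf a\,\dot Z .
\tag{7}
$$

The second relation is $X'\cdot X'=1$. The third gives $\mathbf N=\int_{\tau'}^\tau\mathbf a\,dZ$.

Suppose $|\mathbf a|\le b$ on $[\tau',\tau]$, and put $\kappa=\sqrt{1+b^2}$. It follows that

$$
|\mathbf N|\le by,\qquad y(2+y)\le\dot Z^2\le y(2+\kappa^2y),\qquad 
\cosh s-1\le y\le y_\kappa(s):=\frac{\cosh\kappa s-1}{\kappa^2}.
\tag{8}
$$

The last pair of inequalities is the integral of the middle pair. If $|\mathbf a|\le b$ throughout the past of $\tau$, then (3) and (8) give

$$
|\mathbf T(\tau)|\le b\,Q(\tau),\qquad Q(\tau):=\int_{-\infty}^\tau\big(|V|+y|V'|\big)d\tau'\le Q_0,
\tag{9}
$$

where $Q_0$ depends only on $M$.

The same bounds show that the tail integrals converge exponentially and depend on the continuation in a locally Lipschitz way. Picard iteration therefore gives one solution for each value of $\mathbf a(0^+)$, depending continuously on that value. It is smooth for $\tau>0$. By (9) and Gronwall's inequality it exists for all $\tau>0$.

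### 2.3 Runaway solutions

Put $\lambda=3m_0/q^2$. At large acceleration the particle separates from its past so quickly that the tail becomes negligible.

**Lemma 1.** *There are constants $b_1\ge1$ and $C$ with the following property. Let $b\ge b_1$ and $\epsilon=b^{-1/2}$. Suppose that $|\mathbf a|\le b$ on $(-\infty,\tau]$, that $|\mathbf a(\tau)|\ge b/2$, and that (6) holds on $(\tau-\epsilon,\tau]$. Then, at $\tau$,*

$$
|\dot{\mathbf a}-\lambda\mathbf a|\le Cb^{1/2},\qquad \frac{d|\mathbf a|}{d\tau}>0 .
$$

*The same holds if $\mathbf T$ and $\mathbf F$ in (6) are multiplied by any $\vartheta\in[0,1]$.*

*Proof.* By (9), $|\dot{\mathbf a}|\le Cb$ on the interval, so $\mathbf a$ varies there by at most $Cb^{1/2}$. Take $\tau'=\tau-\epsilon$. For large $b$, the formula $\mathbf N=\int\mathbf a\,dZ$ gives $|\mathbf N|\ge by/4$ throughout the interval. Hence $\dot Z^2\ge y(2+b^2y/16)$, and

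$$
Z(\tau,\tau-\epsilon)-1\ge16b^{-2}\big(\cosh(b^{1/2}/4)-1\big).
$$

This grows faster than any power of $b$.

The time reverse of (8) gives $-\partial_{\tau'}Z\ge\sqrt{Z^2-1}$. So for $\tau'<\tau-\epsilon$ we have $Z(\tau,\tau')\ge\frac12Z(\tau,\tau-\epsilon)\,e^{\tau-\epsilon-\tau'}$. By (3),

$$
Q(\tau)\le C\epsilon+CZ(\tau,\tau-\epsilon)^{-\nu}\le Cb^{-1/2}.
$$

Both claims follow from (6) and (9). ∎

**Theorem 1.** *(a) If the acceleration of a solution is unbounded, then $e^{-\lambda\tau}\mathbf a(\tau)$ tends to a nonzero vector as $\tau\to\infty$.*

*(b) Every history is continued by at least one solution with bounded acceleration.*

*Proof.* (a) At some time $\tau>1$, $|\mathbf a|$ is at least $b_1$ and equals its supremum over the past. By Lemma 1 it increases from then on, and $\dot{\mathbf a}=\lambda\mathbf a+O(|\mathbf a|^{1/2})$.

Thus $|\mathbf a|$ grows at least exponentially, and $d\log|\mathbf a|/d\tau-\lambda$ is integrable. So $e^{-\lambda\tau}|\mathbf a|$ has a positive limit. The derivative of $e^{-\lambda\tau}\mathbf a$ is then $O(e^{-\lambda\tau/2})$, so the vector converges too.

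(b) Choose $b_2\ge b_1$ larger than the acceleration of the history. Fix $L>0$, and multiply $\mathbf T$ and $\mathbf F$ by $\vartheta\in[0,1]$. We claim that, for $b_2$ large enough independently of $L$ and $\vartheta$, the condition $\mathbf a(L)=0$ implies $|\mathbf a|<b_2$ on $[0,L]$.

Otherwise $|\mathbf a|$ has a maximum $b\ge b_2$ at some time $\tau_1\in[0,L]$. Since $|\dot{\mathbf a}|\le Cb$, it stays above $b/2$ until $\tau_1+b^{-1/2}$, which must therefore precede $L$. After that it increases by Lemma 1. This contradicts $\mathbf a(L)=0$.

Consequently the Brouwer degree at zero of the map $\mathbf a(0^+)\mapsto\mathbf a(L)$, on the ball of radius $b_2$, is independent of $\vartheta$. At $\vartheta=0$ the map is multiplication by $e^{\lambda L}$, which has degree one. So at $\vartheta=1$ there is a solution with $\mathbf a(L)=0$ and $|\mathbf a|<b_2$ on $[0,L]$. Let $L\to\infty$ along a sequence for which $\mathbf a(0^+)$ converges. Continuous dependence gives the required solution. ∎

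### 2.4 Uniform acceleration

If $\mathbf a$ is a constant vector of length $b$, then $\mathbf N=y\mathbf a$ and $y=y_\kappa(s)$. Define

$$
g(y)=V+yV'=\Big(1-\frac{M^2}2\Big)\,{}_2F_1(\Delta_-,\Delta_+;1;-y/2),
$$

$$
J(\kappa)=\int_0^\infty V\big(1+y_\kappa(s)\big)ds,\qquad W(\kappa)=\int_0^\infty g\big(y_\kappa(s)\big)ds .
\tag{10}
$$

Then $\mathbf T=W(\kappa)\mathbf a$. The world line is a free solution exactly when

$$
b\,\big[m_0-q^2W(\kappa)\big]=0 .
\tag{11}
$$

Appendix 5.2 proves the following facts.

- The critical mass (1) is $m_c=q^2W(1)$.
- If $M^2\ge2$, then $W(\kappa)\le0$ for all $\kappa\ge1$.
- If $M^2<2$, then $V'<0$, the function $g$ is positive and strictly decreasing, and $W$ decreases strictly to zero.

So for $m_0\ge m_c$ the only root of (11) is $b=0$. For $0<m_0<m_c$ there is exactly one more root, $b=a_*>0$. We write $\kappa_*=\sqrt{1+a_*^2}$.

We shall also need the energy

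$$
E(\kappa)=\frac1\kappa\Big[m_0-\frac{q^2}2J(\kappa)\Big].
$$

The scaling $y_\kappa(s)=\kappa^{-2}y_1(\kappa s)$ gives $\kappa J'=J-2W$. Hence

$$
E'(\kappa)=-\frac{m_0-q^2W(\kappa)}{\kappa^2}.
\tag{12}
$$

In particular, $E(\kappa_*)>E(1)$ whenever $a_*$ exists.

## 3 De Sitter space-time

### 3.1 Static coordinates

Write $\mathbf x=(X^1,X^2,X^3)=r\boldsymbol\omega$ with $|\boldsymbol\omega|=1$, and put $f=1-r^2$ and $X^4\pm X^0=\sqrt f\,e^{\pm t}$. These coordinates cover a static patch, where

$$
ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2 .
$$

Let $\xi=\partial_t$. A world line at fixed $\mathbf x$ has constant $\mathbf a$, with $f=\kappa^{-2}$ and $t=\kappa\tau+\text{const}$. It is a geodesic when $\mathbf x=0$.

The next lemma is analogous to the fact that a curve of curvature at most $k<1$ in hyperbolic space stays near a geodesic. Here any bound on the acceleration is enough.

**Lemma 2.** *Suppose $|\mathbf a|\le b$ for all real $\tau$. After an isometry, the world line lies in the static patch and satisfies*

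$$
f\ge\kappa^{-2},\qquad 1\le\dot t\le\kappa,\qquad \kappa=\sqrt{1+b^2}.
\tag{13}
$$

*Proof.* Write $X=(\tan\eta,\varpi/\cos\eta)$ with $\varpi\in S^3$. A timelike curve has $|d\varpi/d\eta|<1$, and (8) forces $|X^0|\to\infty$ at both ends. Hence $X/|X^0|$ tends to nonzero null vectors $k_\pm$ as $\tau\to\pm\infty$.

Put $p_\pm=k_\pm\cdot X$, and let $\mathbf N_\pm$ be the frame components of $k_\pm$. Rescale (7), (8) and their time reverses by $|X'^0|^{-1}$, and let $\tau'\to\pm\infty$. This gives

$$
|\mathbf N_\pm|\le bp_\pm,\qquad \dot p_\pm^2=p_\pm^2+|\mathbf N_\pm|^2,\qquad p_\pm\le\mp\dot p_\pm\le\kappa p_\pm .
$$

Here $p_\pm>0$, since otherwise every component of $k_\pm$ would vanish. Now

$$
k_+\cdot k_-=p_+p_-+|\dot p_+\dot p_-|+\mathbf N_+\cdot\mathbf N_-,
$$

and this lies between $2p_+p_-$ and $2\kappa^2p_+p_-$.

In particular $k_+\cdot k_->0$. After a positive rescaling and an isometry we may take $k_\pm=(\pm1,0,0,0,1)$, so that $k_+\cdot k_-=2$. Then $p_\pm=\sqrt f\,e^{\mp t}$. This gives $f=p_+p_-\ge\kappa^{-2}$ and $2\dot t=\dot p_-/p_--\dot p_+/p_+\in[2,2\kappa]$. ∎

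We call a world line *confined* if it satisfies $|\mathbf a|\le b$ and (13). Its Lorentz factor $\sqrt f\,\dot t$ relative to the static observers is at most $\kappa$, and $r_0:=\sup|\mathbf x(\tau)|<1$. Constants below may depend on $b$.

### 3.2 The field on the horizon

Use the retarded coordinate $u=t-\operatorname{artanh}r$, in which the future horizon is $r=1$. For a field point $Y=(u,r,\boldsymbol\omega)$,

$$
Y\cdot X'=\sqrt{f(\tau')}\,\big[\cosh(u-t')+r\sinh(u-t')\big]+r\,\boldsymbol\omega\cdot\mathbf x(\tau'),
\tag{14}
$$

where $t'=t(\tau')$. The retarded field is

$$
\Phi(Y)=\frac qD+q\int_{-\infty}^{\tau_r}V(Y\cdot X')\,d\tau',\qquad D=-Y\cdot U(\tau_r)>0,
\tag{15}
$$

where $\tau_r$ is the retarded root of $Y\cdot X'=1$.

For a confined world line we need three estimates.

1. The difference $u-t(\tau_r)$ is bounded. Indeed, $t-t(\tau_r)$ is the distance from $\mathbf x(\tau_r)$ to $\mathbf x$ in the optical metric $f^{-2}dr^2+f^{-1}r^2d\Omega^2$, and $\operatorname{artanh}r$ is the distance from the origin. The triangle inequality gives the bound.
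2. After a translation making $t(\tau_r)=0$, the quantity $D$ is comparable to the Euclidean length of the null vector $Y-X(\tau_r)$, because $U(\tau_r)$ is bounded. Thus $D$ lies between positive constants on each shell $r_1\le r\le1$ with $r_1>r_0$. On compact spatial regions of the patch it is comparable to $|\mathbf x-\mathbf x(t)|$, because the speed of the particle is bounded away from one.
3. By (3) and (14), the integrand in (15) and its $u$ and $r$ derivatives are $O(e^{-\nu(\tau_r-\tau')})$.

It follows that the tail in (15) is uniformly bounded, and that $\Phi$ and $\partial_r\Phi$ are bounded on each shell. On the horizon, $\partial_u\tau_r=(1-\boldsymbol\omega\cdot\mathbf x(\tau_r))/D$ lies between positive constants.

**Lemma 3.** *If a confined $C^3$ world line has $\partial_u\Phi=0$ on the whole future horizon, then $\mathbf x(\tau)$ is constant.*

*Proof.* Fix $h$ and a spherical harmonic $\mathcal Y$ of degree $\ell$. For $r>r_0$ put

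$$
\psi(u,r)=r\int\big[\Phi(u+h,r,\boldsymbol\omega)-\Phi(u,r,\boldsymbol\omega)\big]\mathcal Y\,d\Omega .
$$

Then $\psi(u,1)=0$, and the field equation becomes

$$
\Big(\partial_r-\frac2f\partial_u\Big)(f\partial_r\psi)=\Big[\frac{\ell(\ell+1)}{r^2}+M^2-2\Big]\psi .
$$

Work on a shell, and let $n(r)$ be the supremum of $|\psi|$ over all $u$ and all radii in $[r,1]$. Integrate along the curves $du/dr=-2/f$. Since $\partial_r\psi$ is bounded, $f\partial_r\psi\to0$ on these curves as $r\to1$. Therefore $|f\partial_r\psi|\le C(1-r)n(r)$, and so $|\partial_r\psi|\le Cn(r)$.

A second integration gives $n(r)\le C\int_r^1n$. Gronwall's inequality yields $n=0$. Thus $\Phi$ is independent of $t$ for $r>r_0$.

Choose times $t_j$ with $\mathbf x(t_j)\to\mathbf x_0$ and $|\mathbf x_0|=r_0$. For any $t$ and any $|\mathbf x|>r_0$, we have $\Phi(t,\mathbf x)=\Phi(t_j,\mathbf x)$, hence

$$
\frac1{D(t,\mathbf x)}=\frac1{D(t_j,\mathbf x)}+O(1).
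$$

Let $j\to\infty$, and then let $\mathbf x\to\mathbf x_0$. By the second estimate above, the right side diverges. So does the left side, which forces $\mathbf x(t)=\mathbf x_0$. ∎

### 3.3 Energy balance

For a confined world line define

$$
K(\tau,\tau')=V'(Z)\;\xi(X)\cdot X' .
$$

This kernel is antisymmetric, because $\xi$ is generated by an antisymmetric matrix. By (3), (7), (8) and (13), it satisfies $|K|\le Ce^{-\nu|\tau-\tau'|}$. Hence

$$
\mathcal E(\sigma)=-m\,\xi\cdot U\Big|_{\sigma}-\frac{q^2}2\iint_{\tau'<\sigma<\tau}K(\tau,\tau')\,d\tau\,d\tau'
\tag{16}
$$

is a bounded function of $\sigma$. The double integral is an interaction energy of the Wheeler–Feynman type [15].

On a static world line, $K=\kappa^{-1}\partial_sV$, and the double integral equals $\int_0^\infty sK\,ds=-J/\kappa$. Also $-m\,\xi\cdot U=(m_0-q^2J)/\kappa$. Thus $\mathcal E=E(\kappa)$ there.

**Lemma 4.** *Consider a confined solution. Let $0\le\chi(\tau)\le1$ be smooth, with compact support in the open interval where (6) holds. Let $\Phi_\chi$ be the retarded field of the charge $q\chi(\tau)$ on this world line. Then*

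$$
\mathcal R_\chi:=\frac1{4\pi}\int_{r=1}(\partial_u\Phi_\chi)^2\,du\,d\Omega
=\int\frac{d(\chi^2)}{d\tau}\,\mathcal E\,d\tau-\int\chi^2\,\xi\cdot F\,d\tau+O(\|\dot\chi\|_2^2),
\tag{17}
$$

$$
\big\|\partial_u\Phi_\chi-\chi(\tau_r)\,\partial_u\Phi\big\|_{L^2(r=1)}\le C\|\dot\chi\|_2 .
\tag{18}
$$

*The constants are independent of $\chi$.*

*Proof.* Let $\varphi$ be the retarded field of the cut-off charge minus its advanced field. It solves the homogeneous equation. On a late Cauchy surface it equals $\Phi_\chi$ and has smooth data, so it is smooth everywhere.

On a static slice later than the support of $\chi$, the field $\varphi=\Phi_\chi$ has compact support. Green's identity for $\Phi_\chi$ and the homogeneous solution $\partial_t\varphi$ gives, on that slice,

$$
\int\big[(\partial_t\varphi)^2-\varphi\,\partial_t^2\varphi\big]\frac{d^3x}f=4\pi q\int\chi\,\xi\cdot\nabla\varphi\,d\tau .
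$$

By the field equation, the left side is $8\pi$ times the canonical Killing energy of $\varphi$.

All this energy crosses the horizon. Indeed, for large $u$ only the tail remains, and by (3) and (14) the energy on the cone $u=\text{const}$, $r\le1$, is $O(e^{-2\nu u})$. Therefore

$$
\mathcal R_\chi=\frac q2\int\chi\,\xi\cdot\nabla\varphi\,d\tau .
$$

Appendix 5.1 shows that on the world line

$$
\frac{\nabla\varphi}{2q}=\chi\Big[\tfrac13(\dot A-A^2U)-V(1)U\Big]+\dot\chi A+\ddot\chi U+\frac12\int\operatorname{sgn}(\tau-\tau')\,\chi(\tau')\,\nabla V\,d\tau' .
\tag{19}
$$

Insert this in the preceding formula. Killing's equation gives $\xi\cdot(\dot\chi A+\ddot\chi U)=\frac d{d\tau}(\dot\chi\,\xi\cdot U)$. The antisymmetry of $K$ reduces the double integral to the region $\tau'<\tau$. Eliminating the square bracket by (4), and integrating by parts, we obtain

$$
\begin{aligned}
\mathcal R_\chi={}&\int\frac{d(\chi^2)}{d\tau}(-m\,\xi\cdot U)\,d\tau-\int\chi^2\,\xi\cdot F\,d\tau-q^2\int\dot\chi^2\,\xi\cdot U\,d\tau\\
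&+q^2\iint_{\tau'<\tau}\chi(\tau)\big[\chi(\tau')-\chi(\tau)\big]K\,d\tau\,d\tau' .
\end{aligned}
$$

In the last term use the identity

$$
\chi(\tau)\big[\chi(\tau')-\chi(\tau)\big]=-\frac12\int_{\tau'}^\tau\frac{d(\chi^2)}{d\sigma}\,d\sigma-\frac12\big[\chi(\tau)-\chi(\tau')\big]^2 .
$$

Its first part supplies the double integral in (16). Its second part contributes $O(\|\dot\chi\|_2^2)$, because $\|\chi-\chi(\cdot-s)\|_2\le s\|\dot\chi\|_2$ and $K$ decays exponentially. This proves (17).

Differentiating (15), with and without the cutoff, gives

$$
\partial_u\Phi_\chi-\chi(\tau_r)\partial_u\Phi=\frac{q\dot\chi(\tau_r)\,\partial_u\tau_r}{D}+q\int_{-\infty}^{\tau_r}\big[\chi(\tau')-\chi(\tau_r)\big]\partial_uV\,d\tau' .
$$

By Section 3.2, this is bounded by $C|\dot\chi(\tau_r)|+C\int_0^\infty e^{-\nu s}|\dot\chi(\tau_r-s)|\,ds$. Change variables from $u$ to $\tau_r$ and apply Young's inequality to get (18). ∎

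### 3.4 Trajectories

**Theorem 2.** *Suppose $\mathbf F$ is integrable and tends to zero as $|\tau|\to\infty$. Consider a solution with bounded acceleration, in the coordinates of Lemma 2.*

*(a) As $\tau\to\infty$, $|\mathbf a|$ tends to $0$ or to $a_*$. The second case can occur only if $m_0<m_c$. In the first case the position and velocity tend to those of the geodesic $\mathbf x=0$.*

*(b) For an eternal solution the same holds as $\tau\to-\infty$. If $\kappa_\pm$ are the limits of $\sqrt{1+|\mathbf a|^2}$ as $\tau\to\pm\infty$, then*

$$
\mathcal R:=\frac1{4\pi}\int_{r=1}(\partial_u\Phi)^2\,du\,d\Omega=E(\kappa_-)-E(\kappa_+)-\int\xi\cdot F\,d\tau .
\tag{20}
$$

*Moreover, $\mathcal R=0$ only for a static world line.*

*Proof.* Take $\chi=1$ on $[2,L]$, with ramps of unit length and fixed shape. The right side of (17) is bounded uniformly in $L$. By (18), $\partial_u\Phi$ is square integrable on the late part of the horizon.

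Let $\tau_j\to\infty$. Shift proper time by $\tau_j$ and static time by $t(\tau_j)$. The positions and frames are bounded on compact intervals by Lemma 2, and $\dot{\mathbf a}$ is bounded by (6) and (9). So along a subsequence the world lines, frames and accelerations converge locally uniformly. The tail integrals converge by dominated convergence. The limit is therefore a confined, eternal free solution, and in particular it is smooth.

Its field on the horizon is the pointwise limit of $\Phi(u+t(\tau_j),1,\boldsymbol\omega)$. For every $u$ and $h>0$,

$$
\int\big|\Phi(u+h+t(\tau_j))-\Phi(u+t(\tau_j))\big|^2d\Omega\le h\int_{u+t(\tau_j)}^\infty\!\int(\partial_u\Phi)^2\,d\Omega\,du\longrightarrow0 .
$$

So the limiting field is independent of $u$ on the horizon. By Lemma 3 the limiting world line is static, and by (11) its acceleration is $0$ or $a_*$.

This holds for every sequence $\tau_j$. Since $|\mathbf a|$ is continuous, it converges to one of these two values. If the value is zero, every limiting world line is $\mathbf x=0$. This proves (a). Dominated convergence also gives $\mathcal E\to E(\kappa_+)$ and $m\to m_0-q^2J(\kappa_+)$.

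For an eternal solution, cutoffs on $[-L,L]$ show that $\mathcal R$ is finite, and the same argument applies at $-\infty$. Now take $\chi(\tau)=\chi_1(\tau/L)$, where $\chi_1$ is a fixed cutoff equal to one near the origin. As $L\to\infty$, we have $\|\dot\chi\|_2\to0$ and

$$
\int\frac{d(\chi^2)}{d\tau}\,\mathcal E\,d\tau\longrightarrow E(\kappa_-)-E(\kappa_+).
$$

Equations (17) and (18) then give (20). The last assertion is Lemma 3. ∎

For $m_0\ge m_c$, both ends have $\kappa_\pm=1$. Equation (20) then says that the work $-\int\xi\cdot F\,d\tau$ is exactly the radiated energy. This work is strictly positive unless the world line is a geodesic.

**Theorem 3.** *Consider eternal free solutions with bounded acceleration.*

*(a) If $m_0\ge m_c$, they are exactly the timelike geodesics.*

*(b) If $0<m_0<m_c$, each is a geodesic, a world line of uniform acceleration $a_*$, or a transition with $|\mathbf a|\to a_*$ in the past and $\mathbf a\to0$ in the future. All three types exist. Every transition radiates the energy $E(\kappa_*)-E(1)$.*

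*(c) Every such solution other than a geodesic has $m(\tau)<0$ in the remote past.*

*Proof.* Geodesics are solutions by (11). For any solution considered, (20) reads $\mathcal R=E(\kappa_-)-E(\kappa_+)$.

If $\kappa_-=\kappa_+$, then $\mathcal R=0$, so the world line is static and (11) applies. This proves (a). If $\kappa_-\ne\kappa_+$, then $\mathcal R\ge0$ and $E(\kappa_*)>E(1)$ force $\kappa_-=\kappa_*$ and $\kappa_+=1$. This gives the list in (b).

For a non-geodesic solution, the mass tends in the past to

$$
m_0-q^2J(\kappa_*)=q^2\big[W(\kappa_*)-J(\kappa_*)\big]=q^2\int_0^\infty y_{\kappa_*}V'(1+y_{\kappa_*})\,ds<0 .
$$

This proves (c).

It remains to construct a transition. Here $M^2<2$, so $V'<0$ and $g$ decreases. Suppose a free solution has $|\mathbf a|\le b$ up to time $\tau$, with $|\mathbf a(\tau)|=b$ and $0<b<a_*$. By (8),

$$
\frac{\mathbf a}{b}\cdot\mathbf T\ge b\int_{-\infty}^\tau g(y)\,d\tau'\ge bW(\kappa).
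$$

Hence, at that time,

$$
\frac{q^2}3\frac{d|\mathbf a|}{d\tau}\le b\,\big[m_0-q^2W(\kappa)\big]<0 .
\tag{21}
$$

Take histories of uniform acceleration $b_j\uparrow a_*$, with $b_j>a_*/2$. Continue each as a free solution with continuous acceleration. By (21), $|\mathbf a|$ cannot reach any value in $(b_j,a_*)$ for a first time, so $|\mathbf a|\le b_j$. By Theorem 2, $\mathbf a\to0$. Thus $|\mathbf a|=a_*/2$ at some time.

Move that time to $\tau=0$, and use an isometry to fix the position and frame there. Each world line satisfies (6) on the whole real line, with a force that is nonzero only on its history. The size of that force is $b_j|m_0-q^2W(\sqrt{1+b_j^2})|$, which tends to zero.

The accelerations are uniformly bounded and uniformly Lipschitz. A subsequence therefore converges, with its tail integrals, to an eternal free solution with $|\mathbf a|\le a_*$ and $|\mathbf a(0)|=a_*/2$. By the list just proved, this solution is a transition. ∎

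### 3.5 Geodesics and the non-relativistic limit

Restore $H$ and use flat coordinates, $ds^2=-dt^2+e^{2Ht}d\mathbf x^2$. For $m_0\ge m_c$, Theorems 1 and 3 show that an eternal free charge which does not run away is geodesic. If it passes $x=0$ at $t=0$ with speed $v_0$, its trajectory is exactly

$$
x(t)=\frac{\sqrt{1+P^2}-\sqrt{1+P^2e^{-2Ht}}}{HP},\qquad P=\frac{v_0}{\sqrt{1-v_0^2}} .
\tag{22}
$$

For $v_0\ll1$ this becomes $v_0(1-e^{-2Ht})/2H$, with no dependence on the charge.

In [6] the slow trajectory of an electric charge was multiplied by $(1+2H\alpha)^{-1}$, with $\alpha=2q^2/3m$. That factor comes from treating the Hubble drag as an external force. The drag produces no covariant acceleration, so the factor is absent from the covariant theory. For an electric charge this already follows from Hobbs's equation [3], which has neither a tail nor a Ricci force in de Sitter space-time. For a scalar charge with a tail, Theorem 3 shows that no other eternal non-runaway motion can replace (22) when $m_0\ge m_c$.

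## 4 Conclusion

The flat-space alternative between inertial motion and runaway extends to the full scalar self-force in de Sitter space-time exactly when $m_0\ge m_c$. This includes every coupling when $M^2\ge2H^2$. For lighter fields the tail can sustain an acceleration, but only in motions whose rest mass is negative in the remote past. An eternal free charge whose rest mass stays positive is therefore always geodesic or a runaway.

For $M\ll H$, formula (1) gives $m_c\simeq3q^2H^3/M^2$. Its divergence as $M\to0$ is consistent with the unlimited mass loss found in [7].

The results concern the third-order point-particle equation (4) as it stands, and they assume bounded acceleration in the remote past. They do not cover $M=0$ or $H=0$. No relaxation rate is claimed, nor uniqueness of the continuation in Theorem 1(b).

## 5 Appendix

### 5.1 The radiation field on the world line

For $Y$ near $X(\tau)$ and off the world line, $h(\sigma)=Y\cdot X(\sigma)-1$ has two roots $\tau_-<\tau_+$. From (2),

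$$
\frac{\varphi(Y)}q=-\sum_\pm\frac{\chi(\tau_\pm)}{h'(\tau_\pm)}+\int_{-\infty}^{\tau_-}\chi V\,d\sigma-\int_{\tau_+}^\infty\chi V\,d\sigma .
$$

Write $h=(\sigma-\tau_-)(\sigma-\tau_+)w$. The sum is then the divided difference of $\chi/w$ at the two roots. To first order in $\delta X=Y-X(\tau)$ it depends on finitely many Taylor coefficients, so it can be evaluated as the sum of the residues of $\chi/h$.

With $s=\sigma-\tau$ and $h_0=X(\tau)\cdot X(\sigma)-1$, we have

$$
h_0=\frac{s^2}2\Big[1+\frac{1+A^2}{12}s^2+\cdots\Big],\qquad 
\delta X\cdot X(\sigma)=\delta X\cdot\Big[sU+\frac{s^2}2A+\frac{s^3}6(U+\dot A)+\cdots\Big].
$$

The variation of the first term of $\varphi/q$ is therefore

$$
\operatorname*{Res}_{s=0}\frac{\chi(\sigma)\,\delta X\cdot X(\sigma)}{h_0^2}=\delta X\cdot\Big[\tfrac23\chi(\dot A-A^2U)+2\dot\chi A+2\ddot\chi U\Big].
$$

Since $\delta(\tau_-+\tau_+)=-2U\cdot\delta X$, the endpoints of the two integrals contribute $-2\chi V(1)\,U\cdot\delta X$. Adding the variation of the integrands gives (19).

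### 5.2 The function $W$

We use $\Delta_-+\Delta_+=3$, $\Delta_-\Delta_+=M^2$, and standard hypergeometric formulas from [16, §§15.6, 15.8, 15.14].

**Light fields.** If $M^2<2$, then $0<\Delta_-<1$. For $c=1,2$, Euler's integral expresses ${}_2F_1(\Delta_-,\Delta_+;c;-x)$ as a positive multiple of

$$
\int_0^1v^{\Delta_--1}(1-v)^{c-\Delta_--1}(1+xv)^{-\Delta_+}dv .
$$

So $V$ and $g$ are positive, have negative derivatives, and tend to zero. For $s>0$, $y_\kappa(s)$ increases strictly to infinity with $\kappa$. Hence $W$ decreases strictly to zero.

**The sign for all masses.** Substituting $x=y_\kappa/2$ gives $W=(1-M^2/2)\,I$, where

$$
I=\int_0^\infty\frac{{}_2F_1(\Delta_-,\Delta_+;1;-x)}{\sqrt{x(1+\kappa^2x)}}\,dx .
$$

Insert the Mellin–Barnes representation on a line $0<\operatorname{Re}z<\min(\frac12,\operatorname{Re}\Delta_-)$ and integrate over $x$. All the integrals converge absolutely, and

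$$
I=\frac1{\sqrt\pi\,\Gamma(\Delta_-)\Gamma(\Delta_+)}\int\frac{dz}{2\pi i}\,\Gamma(z)^2\Gamma(\Delta_--z)\Gamma(\Delta_+-z)\frac{\Gamma(\frac12-z)}{\Gamma(1-z)}\kappa^{2z-1}.
$$

Now use

$$
\frac{\Gamma(\frac12-z)}{\Gamma(1-z)}=\frac2{\sqrt\pi}\int_0^{\pi/2}\sin^{-2z}\theta\,d\theta,
$$

$$
\int\frac{dz}{2\pi i}\,\Gamma(z)^2\Gamma(\Delta_--z)\Gamma(\Delta_+-z)\,w^{-z}=\tfrac12\Gamma(\Delta_-)^2\Gamma(\Delta_+)^2\,{}_2F_1(\Delta_-,\Delta_+;3;1-w).
$$

The result is

$$
I=\frac{\Gamma(\Delta_-)\Gamma(\Delta_+)}{\pi\kappa}\int_0^{\pi/2}{}_2F_1\Big(\Delta_-,\Delta_+;3;1-\frac{\sin^2\theta}{\kappa^2}\Big)d\theta .
$$

The numbers $\Delta_\pm$ are positive or complex conjugate, so the prefactor is positive. Every coefficient of the hypergeometric series is positive, since $(\Delta_-+j)(\Delta_++j)=j^2+3j+M^2>0$. Its argument lies in $[0,1)$ for $\kappa\ge1$ and $\theta>0$. Thus $I>0$, and $W$ has the sign of $2-M^2$.

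**The critical mass.** Let $c=(\beta+\gamma+1)/2$, with $\operatorname{Re}\beta,\operatorname{Re}\gamma>0$. The quadratic transformation and Euler's transformation give

$$
{}_2F_1\big(\beta,\gamma;c;-\sinh^2\tfrac s2\big)=\cosh s\;{}_2F_1\big(\tfrac{\beta+1}2,\tfrac{\gamma+1}2;c;-\sinh^2s\big).
$$

The integral over $s$ is then a Mellin transform in $\sinh^2s$:

$$
\int_0^\infty{}_2F_1\big(\beta,\gamma;c;-\sinh^2\tfrac s2\big)ds=\frac{\sqrt\pi\,\Gamma(c)\Gamma(\frac\beta2)\Gamma(\frac\gamma2)}{2\,\Gamma(c-\frac12)\Gamma(\frac{\beta+1}2)\Gamma(\frac{\gamma+1}2)} .
$$

Apply this with $Z=\cosh s$ to $V$ and to

$$
V'=-\frac{M^2}4\Big(1-\frac{M^2}2\Big)\,{}_2F_1\Big(\Delta_-+1,\Delta_++1;3;\frac{1-Z}2\Big).
$$

We find

$$
J(1)=\Big(1-\frac{M^2}2\Big)\mathcal G,\qquad \int_0^\infty V'\,ds=-\Big(1-\frac{M^2}2\Big)\frac4{3\mathcal G}.
$$

In terms of $s$, the equation for the tail is $\partial_s^2V+3ZV'+M^2V=0$. Integrating it gives $3\int_0^\infty ZV'\,ds=-M^2J(1)$. Hence

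$$
W(1)=J(1)+\int_0^\infty(Z-1)V'\,ds=\Big(1-\frac{M^2}2\Big)\Big[\Big(1-\frac{M^2}3\Big)\mathcal G+\frac4{3\mathcal G}\Big].
$$

This is $m_c/q^2$, as stated in (1).
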